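Claude

*Autonomous unpublished manuscript*

**Short title:** Integrability of the scattering map at one energy and at all energies

**Primary classification:** 37J35

**Secondary classifications:** 70H06, 53C22

This paper compares the integrability of the classical scattering map with that of the Hamiltonian, when the integrals are required to be polynomial in the momenta. For planar potentials of finite range we show that integrability of the scattering map, in bounded degree, at infinitely many energies is equivalent to integrability of the Hamiltonian. One energy is not enough. For every $m\ge3$ we construct non-integrable Hamiltonians whose scattering map at one energy has an integral of least degree $m$.

Let $H_0=|p|^2/2$ and $H=H_0+V(x)$, where $V\in C_c^\infty(\mathbb R^2)$ is real, and let $\Phi_0(t)$ and $\Phi(t)$ be their flows. The classical counterpart of the $S$-operator is
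$$\tilde M=\lim_{t\to\infty}\Phi_0(-t)\Phi(2t)\Phi_0(-t).$$
We write $M_E$ for its reduction to the channel space at energy $E$. This space is the cylinder $\mathcal C$ of oriented lines, with area form $ds\wedge d\theta$. The line $(\theta,s)$ has equation $x\cdot\omega(\theta)=s$ and direction $\omega^\perp(\theta)$, where $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-\sin\theta,\cos\theta)$. A function $F$ on $\mathcal C$ has the Hamiltonian field $X_F=F_s\partial_\theta-F_\theta\partial_s$.

We call $E$ *simple* if $E>\max V$ and the Jacobi metric $(E-V)|dx|^2$ is simple on a closed disc containing $\operatorname{supp}V$ in its interior. This means that the boundary is strictly convex and the exponential maps are diffeomorphisms. It holds whenever $V/E$ is small in $C^2$, and so for all large $E$.

A *polynomial on* $\mathcal C$ is a real polynomial in $\cos\theta,\sin\theta,s$, that is, in the asymptotic momentum and angular momentum. We call $M_E$ *integrable in degree* $m$ if it preserves a nonconstant polynomial of degree at most $m$. An *integral at energy* $E$ is a conserved function on $\{H=E\}$ that is polynomial in $p$ with smooth coefficients. We call $H$ *integrable* if it Poisson commutes with a polynomial in $p$, with smooth coefficients, that is not a polynomial in $H$.

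Jung and Seligman showed that integrability of the scattering map implies that of $H$, and that the converse holds if the forward and backward asymptotic limits coincide [Phys. Rep. **285**, 77–141 (1997); reviewed by L. Salasnich, arXiv:chao-dyn/9712014]. Without trapping, smooth integrals of $H$ can always be obtained by transporting incoming data along trajectories, but they need not be polynomial in $p$. The following theorems decide both implications in the polynomial class. They concern classical mechanics only.

**Theorem 1.** *Let $V\in C_c^\infty(\mathbb R^2)$.*

*(a) If $E$ is simple, taking incoming values is a degree-preserving bijection from the integrals at energy $E$ onto the polynomials preserved by $M_E$.*

*(b) $H$ is integrable if and only if, for some $m$, the map $M_E$ is integrable in degree $m$ for infinitely many simple energies. It is then integrable at all but finitely many of them.*

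**Theorem 2.** *Let $m\ge3$, let $C_m$ be the Chebyshev polynomial, and put*
$$F(\theta,s)=C_m(s)+\delta\cos m\theta$$
*with $\delta>0$ small. There are a compact convex set $K$ and an infinite-dimensional function space $\mathcal T$ such that every nonzero $\tau\in\mathcal T$ determines a smooth family of potentials $V_\varepsilon$, supported in $K$, with $V_0=0$. For all small $\varepsilon\ne0$:*

*(a) The energy $1/2$ is simple, and $M_{1/2}=\exp(\varepsilon\Theta X_F)$. The function $\Theta$ is given by (3) below and is constant along $X_F$.*

*(b) The polynomials preserved by $M_{1/2}$ are exactly the polynomials in $F$. Thus $M_{1/2}$ is integrable in degree $m$ and in no lower degree.*

*(c) The Hamiltonian $H_0+V_\varepsilon$ is not integrable.*

**Corollary.** *For every $m\ge3$ there are smooth metrics on $\mathbb R^2$, Euclidean outside a compact set and arbitrarily close to the Euclidean metric, whose algebra of Killing tensors is generated by the metric and one tensor of rank $m$.*

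Indeed, $\{H=1/2\}$ is the unit cotangent bundle of $(1-2V_\varepsilon)|dx|^2$. By Theorems 1(a) and 2(b), its integrals are the polynomials in one integral of degree $m$. Like $F$, this integral has parity $(-1)^m$ in $p$. It remains to homogenize with powers of the metric.

The classical integrable potentials of finite range are central or separable in elliptic coordinates, and have an integral of degree at most two. We know of no earlier finite-range example whose least degree is larger, even at one energy. The closest result is Kiyohara's construction of metrics on the sphere with irreducible integrals of every degree [Math. Ann. **320**, 487–505 (2001)].

We recover a metric from holomorphic discs with boundary on a deformed real surface. This idea, and the role of a Lagrangian condition in it, are due to LeBrun and Mason [J. Differential Geom. **61**, 453–535 (2002); Comm. Anal. Geom. **18**, 475–502 (2010); see also J. Bohr and G. P. Paternain, arXiv:2606.25173, for related twistor methods]. The new point is a deformation that preserves $F$ and gives a metric that is exactly flat outside $K$. The flatness comes from the reality of the roots of $F$, much as lacunas do for hyperbolic equations.

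We use four known results.

- **(K)** On a connected open subset of the plane, a homogeneous polynomial in $p$ that commutes with $H_0$ is a homogeneous polynomial, of the same degree, in $p_1,p_2$ and $L=x_1p_2-x_2p_1$ [G. Thompson, J. Math. Phys. **27**, 2693–2699 (1986)].
- **(T)** On a simple surface with geodesic field $X$, a smooth symmetric tensor of rank $j$ with zero integral over all maximal geodesics equals $Xv$. Here $v$ is a smooth tensor of rank $j-1$ vanishing on the boundary, and $v=0$ if $j=0$ [G. P. Paternain, M. Salo and G. Uhlmann, Invent. Math. **193**, 229–247 (2013), Theorem 1.1].
- **(R)** If a continuous compactly supported function vanishes on one side of a line and has zero integral over all nearby lines, then it vanishes near that line [R. S. Strichartz, Amer. Math. Monthly **89**, 377–384 (1982)].
- **(B)** If a bounded planar billiard with connected $C^2$ boundary has an integral that is polynomial in the velocity and nonconstant at unit speed, then it is an ellipse [M. Bialy and A. E. Mironov, Adv. Math. **313**, 102–126 (2017); A. Glutsyuk, J. Eur. Math. Soc. **23**, 995–1049 (2021)].

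---

**In the first part we prove Theorem 1.** Here $K$ denotes the convex hull of $\operatorname{supp}V$.

*Proof of (a).* Let $A$ be an integral at energy $E$. Its even and odd parts in $p$ are conserved separately. Outside $K$ they can be made homogeneous with powers of $|p|^2/2E$. The complement of $K$ is connected, so by (K) the function $A$ is given there by a single polynomial on $\mathcal C$, of no larger degree. The forward and backward limits of $A$ therefore coincide, and $M_E$ preserves this polynomial. The polynomial determines $A$, because no trajectory is trapped.

Conversely, let $M_E$ preserve a polynomial $G$ of degree at most $m$. Replace $(\cos\theta,\sin\theta,s)$ by $(p_2,-p_1,L)/\sqrt{2E}$, and regard $G$ as a function on $\{H=E\}$. If $X$ is the geodesic field of the Jacobi metric, then $XG$ has degree at most $m+1$ and zero integral over every maximal geodesic of the disc. By time reversal, so do its even and odd parts. Hence (T) gives $XG=Xv$, where $v$ has degree at most $m$ and vanishes on the boundary.

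Every line through a point outside $K$ has a half-line that starts at that point and misses $K$. Along it $G$ is constant, so $v=0$ outside $K$. Then $G-v$ is the required integral. ∎

*Proof of (b).* Let $A=A_n+\dots+A_0$ commute with $H$, where $A_j$ is homogeneous of degree $j$ in $p$. Then
$$p\cdot\partial_xA_j=\nabla V\cdot\partial_pA_{j+2}.\tag{1}$$
By (K), each $A_j$ agrees outside $K$ with a polynomial $G_j(p,L)$, and $A_n=G_n$ everywhere. If $A$ is not a polynomial in $H$, we may subtract powers of $H$ until $G_n$ is nonconstant on $\mathcal C$. Then $\sum_j(2E)^{j/2}G_j$ is preserved by $M_E$, and it is nonconstant on $\mathcal C$ for all but finitely many $E$.

For the converse, consider the polynomials in $(p,L)$ that are sums of homogeneous ones of degrees $m$ and $m-1$. Let $\mathcal P$ be a complement, in this finite-dimensional space, of the multiples of $|p|^{2\lfloor m/2\rfloor}$. At each positive energy, $\mathcal P$ represents the polynomials on $\mathcal C$ of degree at most $m$ modulo constants.

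Put $z=x_1+ix_2$ and $q=p_1+ip_2$. On $\{H=E\}$ we have $q\bar q=2(E-V)$, so a real polynomial of degree at most $m$ can be written as
$$A=a_0+2\operatorname{Re}\sum_{k=1}^m a_k(x)q^k .$$
Since $\dot z=q$ and $\dot q=-2\bar\partial V$, the coefficient of $q^k$ in $\dot A$, for $k\ge1$, is
$$\partial a_{k-1}+2(E-V)\bar\partial a_{k+1}-2(k+1)(\bar\partial V)a_{k+1}.$$
For $G\in\mathcal P$, let $a_k^0(x,E)$ be its coefficients in the case $V=0$. They are polynomial in $E$.

Suppose that $A$ is an integral at energy $E$ equal to $G$ outside $K$. Then $d_k=a_k-a_k^0$ has compact support, and
$$\partial d_{k-1}=-2E\,\bar\partial d_{k+1}+2V\bar\partial a_{k+1}+2(k+1)(\bar\partial V)a_{k+1},\qquad 1\le k\le m+1,\tag{2}$$
where coefficients of index above $m$ are zero.

The operator $\partial$ is injective on $C_c^\infty$, so it has a linear left inverse $N:C_c^\infty\to C_c^\infty$. For arbitrary $G\in\mathcal P$ and $E\in\mathbb R$, define $d_m,\dots,d_0$ successively by applying $N$ to the right side of (2), and replace $d_0$ by its real part. This gives a candidate $A(G,E)$ that is linear in $G$, polynomial in $E$, and equal to $G$ outside a compact set. Whenever an integral with asymptotic value $G$ exists, it equals this candidate.

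The vanishing of all coefficients of $\dot A(G,E)$ at all points $x$ is a system of real linear equations for $G\in\mathcal P$, with entries in $\mathbb R[E]$. By (a) and the hypothesis, it has a nonzero solution for infinitely many $E$. All its maximal minors therefore vanish identically, so it has a nonzero solution $G(E)$ that is polynomial in $E$.

Substituting $E=H$ in $A(G(E),E)$ gives a polynomial in $p$ that commutes with $H$. It is not a polynomial in $H$, because $G(E)\neq0$ for some $E>0$. ∎

---

**In the second part we construct the potentials of Theorem 2.**

Let $J=[-\tfrac12,\tfrac12]$ and $0<\delta<\tfrac12$. For $c\in J$, the equation $F(\theta,s)=c$ has $m$ simple real roots $s$. Let $h(\theta)$ be the largest root for $c=\tfrac12$. We fix $\delta$ so small that $h+h''>0$. Then $h$ is the support function of a convex set $K$ whose boundary is analytic and positively curved. Since $h$ is nonconstant and has period $2\pi/m$, the set $K$ is not an ellipse.

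The reversal $\iota(\theta,s)=(\theta+\pi,-s)$ satisfies $F\circ\iota=(-1)^mF$. Hence every line with $F\in J$ satisfies $-h(\theta+\pi)\le s\le h(\theta)$, which means that it meets $K$.

Let $\mathcal T$ consist of the bounded even holomorphic functions $\tau$ on $\mathbb C\setminus J$ with these properties:

- $\tau$ is real on $\mathbb R\setminus J$;
- $\tau$ extends smoothly from the upper half-plane to its closure;
- this extension vanishes to infinite order at $0$ and $\pm\tfrac12$.

The space is infinite-dimensional, since it contains
$$c^{-2j}\exp\big(-r^{1/4}-r^{-1/4}\big),\qquad r=1-\frac1{4c^2},\qquad j=0,1,2,\dots$$

Fix a nonzero $\tau\in\mathcal T$. Let $\nu(\theta,s)$ be the number of roots of $F(\theta,\cdot)$ larger than $s$, and put $y_\pm=|F|^{1/m}e^{\pm i\pi\nu/m}$. Define real functions $\Theta$ and $b$ on $\mathcal C$ by
$$T_\pm:=i\,y_\pm^{-m-1}\,\tau\big(F\pm i0\operatorname{sgn}F_s\big)=\mp\tfrac12\Theta+ib,\tag{3}$$
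with value zero where $F=0$. This is consistent because $T_-=-\overline{T_+}$.

These functions are smooth, since $F_s\ne0$ where $F\in J$ and $\tau$ is flat at $0$. They are constant along $X_F$. On lines that miss $K$ we have $\nu\in\{0,m\}$ and $F\notin J$, so $\Theta=0$ there. Finally, $T_+\circ\iota=(-1)^{m+1}T_-$ and $\iota_*X_F=(-1)^{m+1}X_F$, so the field $bX_F$ is invariant under $\iota$.

We complexify $\mathcal C$ using the coordinates $w=e^{i\theta}$ and $\sigma=2ws$. Then
$$\iota(w,\sigma)=(-w,\sigma),\qquad \Omega:=ds\wedge d\theta=\frac{d\sigma\wedge dw}{2iw^2},\qquad F=w^{-m}P(w,\sigma).$$
Here $P$ is a polynomial, even in $w$, with $P(0,\sigma)=(\sigma^m+\delta)/2$. The field $X_F$ is holomorphic, with equations
$$\dot w=2iw^{2-m}P_\sigma,\qquad \dot\sigma=-2iw^{1-m}(wP_w-mP).\tag{4}$$

On any compact part of $\mathcal C$, and for small $\varepsilon$, we can flow for an imaginary time:
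$$\Psi_\varepsilon(\ell)=\exp\big(i\varepsilon b(\ell)X_F\big)\ell .$$
This map is smooth and commutes with $\iota$. It satisfies
$$F\circ\Psi_\varepsilon=F,\qquad \Psi_\varepsilon^*\Omega=ds\wedge d\theta.\tag{5}$$
Indeed, the variable time adds to the pulled-back form only a multiple of $dF\wedge db$, which is zero.

The lines through the point $z=x_1+ix_2$ form the curve $\ell_z(\theta)=(\theta,x\cdot\omega(\theta))$. With $\zeta=e^{i\theta}$, this curve bounds the holomorphic disc $(w,\sigma)=(\zeta,z+\bar z\zeta^2)$. We now deform these discs. Fix a closed disc $B\subset\mathbb R^2$ containing $K$ in its interior.

**Lemma 1.** *There is $\rho>0$ such that, for all $z\in B$ and all small $\varepsilon$, exactly one $\eta=(\eta_1,\eta_2)\in H^1(S^1,\mathbb R^2)$ of norm less than $\rho$ has the following properties.*

*(i) $\eta_1(\theta+\pi)=\eta_1(\theta)$ and $\eta_2(\theta+\pi)=-\eta_2(\theta)$.*

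*(ii) $\Psi_\varepsilon(\ell_z+\eta)$ is the boundary value of a disc $\beta(z,\zeta)=(\zeta e^{f},\sigma)$, where $f$ and $\sigma$ are even holomorphic functions of $\zeta$, $f$ is small, $f(0)$ is real and $\sigma(0)=z$.*

*The function $\eta$ is smooth in $(z,\varepsilon,\theta)$ and vanishes for $\varepsilon=0$.*

*Proof.* For small $\eta$ satisfying (i), write $\Psi_\varepsilon(\ell_z+\eta)=(\zeta e^f,\sigma)$ on the circle, with $f$ small. Since $\Psi_\varepsilon$ commutes with $\iota$, both $f$ and $\sigma$ have period $\pi$. They depend smoothly on $(\eta,z,\varepsilon)$ as elements of the Banach algebra $H^1$. In terms of Fourier projections, (ii) reads
$$\Pi_{<0}f=0,\qquad \operatorname{Im}\Pi_0f=0,\qquad \Pi_{\le0}\sigma=z.$$
At $\varepsilon=0$ these equations have the solution $\eta=0$, and their derivative in $\eta$ is
$$\eta\longmapsto\Big(i\Pi_{<0}\eta_1,\ \ \Pi_0\eta_1,\ \ \Pi_{\le0}\big(i(z+\bar z\zeta^2)\eta_1+2\zeta\eta_2\big)\Big).$$
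The first two components prescribe the real function $\eta_1$. The third then prescribes the modes $-1,-3,\dots$ of $\eta_2$, and hence $\eta_2$ itself. So the derivative is an isomorphism, with inverse bounded uniformly on $B$. The implicit function theorem gives existence and uniqueness.

For smoothness, replace $\ell_z(\theta)$ and $\zeta$ by $\ell_z(\theta+a)$ and $e^{i(\theta+a)}$. The solution depends smoothly on $(z,\varepsilon,a)$ in $H^1$, and by uniqueness it is $\eta(\cdot+a)$. Evaluation at $\theta=0$ gives the claim. ∎

Define $\mu$ and $V=V_\varepsilon$ on $B$ by
$$\mu(z)=e^{f(z,0)},\qquad 1-2V=\mu^{-2}.$$
Parametrize $\{H=1/2\}$ over $B$ by $p=\mu^{-1}\omega^\perp(\theta)$, and map it to $\mathcal C$ by
$$\Lambda(z,\theta)=\ell_z(\theta)+\eta(z,\theta).$$

**Lemma 2.** *The map $\Lambda$ is constant along the trajectories of $H$.*

*Proof.* The components of $\beta$ are holomorphic in $\zeta$. The first is odd and the second even, with $w=\mu\zeta+O(\zeta^3)$ and $\sigma=z+O(\zeta^2)$. Hence
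$$\beta^*\Omega=(\alpha_1\,dz+\alpha_2\,d\bar z)\wedge\frac{d\zeta}{i\zeta}+\alpha_3\,\frac{dz\wedge d\bar z}{2i},$$
where
$$\alpha_1=\frac{\zeta(\sigma_zw_\zeta-\sigma_\zeta w_z)}{2w^2}=\frac1{2\mu\zeta}+O(\zeta),\qquad \alpha_2=\frac{\zeta(\sigma_{\bar z}w_\zeta-\sigma_\zeta w_{\bar z})}{2w^2}=O(\zeta),$$
$$\alpha_3=\frac{\sigma_zw_{\bar z}-\sigma_{\bar z}w_z}{w^2}=\frac{\mu_{\bar z}}{\mu^2\zeta}+O(\zeta).$$
The three coefficients are holomorphic in the punctured disc.

On $|\zeta|=1$ we have $\beta=\Psi_\varepsilon\circ\Lambda$. By (5), the form restricts there to the real form $\Lambda^*(ds\wedge d\theta)$. Thus $\alpha_2=\bar\alpha_1$ and $\alpha_3$ is real on the circle. Comparing Fourier coefficients gives
$$\alpha_1=\frac1{2\mu\zeta},\qquad\alpha_2=\frac{\zeta}{2\mu},\qquad\alpha_3=\frac{\mu_{\bar z}\zeta^{-1}+\mu_z\zeta}{\mu^2}.$$
These are exactly the coefficients of the differential of $p\cdot dx=\mu^{-1}\operatorname{Im}(\zeta^{-1}dz)$. Therefore
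$$\Lambda^*(ds\wedge d\theta)=d(p\cdot dx)\big|_{\{H=1/2\}}.$$
The right side has rank two, and its kernel is the direction of the flow. So $d\Lambda$ has rank two and the same kernel. ∎

The next lemma shows that $V$ has finite range. For $z\notin K$, the angles $\theta$ for which $\ell_z(\theta)$ meets $K$ form two opposite closed arcs. Let $I_+$ be the arc on which $K$ lies behind $z$, and $I_-$ the arc on which it lies ahead.

**Lemma 3.** *For small $\varepsilon$ and all $z\in B\setminus K$, we have $V(z)=0$ and*
$$\Lambda(z,\theta)=\exp\big(\mp\tfrac12\varepsilon\Theta X_F\big)\ell_z(\theta)\qquad(\theta\in I_\pm).\tag{6}$$
*For the remaining angles, $\Lambda(z,\theta)=\ell_z(\theta)$.*

*Proof.* Let $F_z(\zeta)=\zeta^{-m}P(\zeta,z+\bar z\zeta^2)$. This is a Laurent polynomial with exponents between $-m$ and $m$, and it equals $F\circ\ell_z$ on the circle.

As $\theta$ increases through $I_+$, the curve $\ell_z$ passes from $s=-h(\theta+\pi)$ to $s=h(\theta)$. On $I_-$ it passes back. For each $c\in J$, it therefore crosses each of the $m$ curves $F=c$ on both arcs. This gives $2m$ distinct zeros of $F_z-c$ on the unit circle. They must be simple, there can be no others, and the pole at $0$ must have order exactly $m$. Consequently
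$$F_z(\zeta)\notin J\qquad\text{for }0<|\zeta|<1.$$

The crossings are upward on $I_+$ and downward on $I_-$. So on $I_\pm$, wherever $F_z\in J$, the sign of $\partial_\theta F_z$ is $\pm\operatorname{sgn}F_s$. The disc corresponds to $\operatorname{Im}\theta>0$. Hence the boundary value of $\tau(F_z)$ on $I_\pm$ is $\tau(F\pm i0\operatorname{sgn}F_s)$.

The function $F_z$ has a single-valued $m$-th root $y_z$ on the punctured disc, with a simple pole at $0$. It is odd, since $F_z(-\zeta)=(-1)^mF_z(\zeta)$. Choose it positive on the arc where $x\cdot\omega>h$. As $\theta$ increases past a zero of $F_z$, the argument of $y_z$ drops by $\pi/m$. It therefore equals $-\pi\nu/m$ on $I_-$, and $-\pi-\pi(m-\nu)/m=\pi\nu/m-2\pi$ on $I_+$. Thus $y_z=y_\pm$ on $I_\pm$.

It follows that
$$T_z=i\,y_z^{-m-1}\tau(F_z)$$
is holomorphic in the disc and continuous on its closure. Its boundary values are $T_\pm$ on $I_\pm$, and $ib$ elsewhere. The function $R_z=\zeta^{1-m}T_z$ is even and is $O(\zeta^2)$ at $0$. By the maximum principle it is bounded uniformly for $z\in B\setminus K$.

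Now move each point $(\zeta,z+\bar z\zeta^2)$ along $X_F$ for the complex time $\varepsilon T_z(\zeta)$. Put $w=\zeta e^f$. By (4), this amounts to solving for unit time
$$\dot f=2i\varepsilon R_z\,e^{(1-m)f}P_\sigma,\qquad \dot\sigma=-2i\varepsilon R_z\,e^{(1-m)f}(wP_w-mP),$$
starting from $f=0$ and $\sigma=z+\bar z\zeta^2$. These equations are regular at $\zeta=0$. For small $\varepsilon$, uniformly in $z$, the solution exists on the closed disc and is even and holomorphic in $\zeta$. Since $R_z(0)=0$, it has $f(0)=0$ and $\sigma(0)=z$.

Because $b$ is constant along $X_F$, the boundary of this disc is the image under $\Psi_\varepsilon$ of the curve stated in the lemma. That curve has the symmetry (i), and it is within $O(\varepsilon)$ of $\ell_z$ in $H^1$, uniformly in $z$. By uniqueness, we have found the disc of Lemma 1. In particular $\mu(z)=1$. ∎

*Proof of Theorem 2(a).* Extend $V_\varepsilon$ by zero outside $B$. It is smooth in $(x,\varepsilon)$, supported in $K$, and zero for $\varepsilon=0$. So the energy $1/2$ is simple for small $\varepsilon$.

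Consider a trajectory that meets $K$. It has $K$ ahead when it enters $B$, and behind when it leaves. Lemmas 2 and 3 give
$$\exp\big(\tfrac12\varepsilon\Theta X_F\big)\ell_{\rm in}=\exp\big(-\tfrac12\varepsilon\Theta X_F\big)\ell_{\rm out}.$$
Hence $\ell_{\rm out}=\exp(\varepsilon\Theta X_F)\ell_{\rm in}$. On lines that miss $K$ this also holds, since $\Theta=0$. ∎

*Proof of Theorem 2(b).* By (a), $F$ is preserved. For $0<c\le\tfrac12$, let $\gamma_c$ be the closed curve in $\mathcal C$ given by the largest root of $F=c$. On $\gamma_c$ we have
$$\Theta=2c^{-1-1/m}\operatorname{Im}\tau(c+i0).$$
This tends to zero as $c\to\tfrac12$. It cannot vanish on a whole interval ending at $\tfrac12$. Otherwise Schwarz reflection would make $\tau$ holomorphic at $\tfrac12$, where it is flat, and $\tau$ would be zero.

The rotation number of $M_{1/2}$ on $\gamma_c$ is therefore continuous and nonconstant, so it is irrational for uncountably many $c$. A preserved polynomial $G$ is constant on those curves. By analyticity, $\{G,F\}=0$ identically.

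If $G\neq0$, write $G=w^{-k}(Q(\sigma)+O(w))$, where $k\in\mathbb Z$ and $Q$ is a nonzero polynomial. Put $P_0=(\sigma^m+\delta)/2$. The lowest power of $w$ in $\{G,F\}=0$ gives
$$mQ'P_0=kQP_0',\qquad\text{so}\qquad Q^m=\text{const}\cdot P_0^{\,k}.$$
The zeros of $P_0$ are simple. Hence $k=jm$ with $j\ge0$, and $Q$ is a multiple of $P_0^{\,j}$. Subtracting a multiple of $F^j$ lowers $k$. Since $k$ cannot become negative, the process ends with zero, and $G$ is a polynomial in $F$. ∎

The same formula for $\Theta$ shows that there are curves $\gamma_c$, with $c$ arbitrarily close to $\tfrac12$, on which $M_{1/2}$ has no fixed point. Every line on such a curve meets $\operatorname{supp}V_\varepsilon$. Hence **$K$ is exactly the convex hull of $\operatorname{supp}V_\varepsilon$**. The formula also shows that $M_{1/2}$ determines the jump of $\varepsilon\tau$ across $J$, and therefore $\varepsilon\tau$. So different choices of $\varepsilon\tau$ give different potentials.

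---

**Finally we show that the integrability breaks down for the full Hamiltonian.** Since $K$ is not an ellipse, Theorem 2(c) follows from the next lemma.

**Lemma 4.** *Suppose that the convex hull $K$ of $\operatorname{supp}V$ has an analytic boundary of positive curvature. If $H$ is integrable, then $K$ is an ellipse.*

The proof describes $V$ near $\partial K$ and then shows that slow particles are reflected there as in a billiard.

*Proof.* Let $h$ be the support function of $K$. Take $A=\sum A_j$ and $G_j$ as in the proof of Theorem 1(b), with $G_n$ nonconstant on $\mathcal C$. Let $g(\theta,s)$ be the integral of $V$ over the line $(\theta,s)$.

*Step 1: the line integrals.* Integrate (1), with $j=n-2$, along a line. The left side gives zero, because $A_{n-2}$ takes the same value at both ends. Since $G_n$ commutes with the free flow, the right side gives $\pm\{G_n,g\}$. Hence $\{G_n,g\}=0$.

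Every point of $\partial K$ is extreme and so lies in $\operatorname{supp}V$. By (R), the curve $s=h(\theta)$ lies in $\operatorname{supp}g$. This support is invariant under $X_{G_n}$ and is contained in $\{s\le h\}$. So the field is tangent to the curve, and $G_n$ is constant on it.

Near a generic point $(\theta_0,h(\theta_0))$ we can write $G_n=\text{const}\pm c^k$, where $k\ge1$ and $c$ is $h-s$ times a positive analytic function. In the coordinates $(\theta,c)$ we then have
$$g=\varphi(c).$$
The function $\varphi$ is smooth, vanishes for $c\le0$, and is not identically zero near $0$.

*Step 2: the potential near the boundary.* Write the level curves of $c$ as $s=h_c(\theta)$. For small $c$ we have $h_c+h_c''>0$ and $\partial_ch_c<0$. Their envelopes give local coordinates
$$x(t,u)=h_u(t)\,\omega(t)+h_u'(t)\,\omega^\perp(t),$$
in which $K=\{u\ge0\}$.

Put $D(\theta)=h_c(\theta)-x(t,u)\cdot\omega(\theta)$. For $u=c$ it has a nondegenerate double zero at $\theta=t$. Weierstrass preparation gives
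$$D=e(\theta)\big((\theta-\theta_*)^2+\Delta\big),$$
with analytic dependence on $(t,u,c)$ and with $e>0$ for real arguments. Since $D(t)=h_c(t)-h_u(t)$, the function $\Delta$ is $u-c$ times a positive analytic function. For $u>c$ the zeros of $D$ are $\theta_\pm=\theta_*\pm i\sqrt\Delta$. Set
$$k_c(x)=\frac i{2\pi}\left(\frac1{D'(\theta_+)}-\frac1{D'(\theta_-)}\right)=\frac{\kappa(t,u,c)}{\sqrt{u-c}}.$$
Here $\kappa$ is positive and analytic, because $e(\theta_+)^{-1}+e(\theta_-)^{-1}$ is analytic in $\Delta$.

We claim that $k_c$ has integral $1$ over every short chord of the curve $u=c$. Parametrize the chord as $s\omega(\vartheta)+r\omega^\perp(\vartheta)$. Differentiating $D(\theta_\pm)=0$ gives
$$\frac{dr}{D'(\theta_\pm)}=\frac{d\theta_\pm}{\sin(\theta_\pm-\vartheta)}.$$
The path of $\theta_+$, followed by the reversed path of $\theta_-$, encircles $\vartheta$ once clockwise. The claim follows by residues.

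Consequently the function equal to $\int_0^u\varphi'(c)k_c(x)\,dc$ for $u\ge0$, and to zero for $u\le0$, has the integral $\varphi(c)$ over the line $(\theta,c)$. Lines near the chosen tangent meet $K$ only near the point of tangency. So (R), applied after a cutoff, shows that this function equals $V$ near that point.

Define
$$W(u)=\int_0^u\frac{\varphi'(c)\,dc}{\sqrt{u-c}},\qquad \|W\|_u=\max_{[0,u]}|W|.$$
Abel inversion gives $|\varphi(c)|\le\sqrt c\,\|W\|_c$. Write $\kappa=\kappa_0(t,u)+(u-c)\kappa_1(t,u,c)$, and integrate the second term by parts in $c$. We obtain
$$V=\kappa_0(t,u)W(u)+O(u\|W\|_u),\qquad \partial_tV=O(\|W\|_u).\tag{7}$$

*Step 3: the low-energy limit.* Since $W$ is not identically zero near $0$, there are $u_i\downarrow0$ with $|W(u_i)|=\|W\|_{u_i}>0$. By (1), the function $\sum(-1)^{\lfloor j/2\rfloor}A_j$ is an integral for the potential $-V$. We may therefore pass to a subsequence and assume that $W(u_i)>0$.

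Let $E_i=\tfrac12W(u_i)\min\kappa_0$, with the minimum taken over a small coordinate box. By (7), for large $i$ we have $V>E_i$ on the curve $u=u_i$. Also $V$ and $\partial_tV$ are $O(E_i)$ in the layer $0\le u\le u_i$.

Consider the motion at energy $E_i$, rescaled to have unit speed outside $K$. In the layer, the speed is bounded uniformly in $i$. So is the time derivative of the momentum conjugate to $t$. No particle can reach $u=u_i$.

Fix an inward unit vector $v$ at a boundary point $x$ inside the box, and a small neighbourhood $U$ of $(x,v)$ among such vectors. The Liouville volume of the energy surface over the layer is $O(u_i)$. The initial data in $U$ whose trajectories stay in the layer for a time $\sqrt{u_i}$ therefore have flux measure $O(\sqrt{u_i})$. The flux measure of $U$ is positive and independent of $i$. So for large $i$, some trajectory from $U$ leaves the layer within time $\sqrt{u_i}$, necessarily through $\partial K$.

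Along this trajectory, the position and the tangential momentum change by $O(\sqrt{u_i})$. Thus its exit velocity differs by $o(1)$ from the mirror image of its entry velocity.

At entry and exit, $A$ equals $\sum_j(2E_i)^{j/2}G_j$, evaluated on the unit velocities. Let $d$ be the least index for which $G_d$ is nonconstant on $\mathcal C$. Equate the two values and cancel the constant terms of lower index. Then divide by $(2E_i)^{d/2}$, let $i\to\infty$, and shrink $U$. This gives
$$G_d(x,v)=G_d(x,v^*),$$
where $v^*$ is the mirror image of $v$.

The identity holds along an arc of $\partial K$, and so along all of $\partial K$ by analyticity. Hence $G_d$ is a nonconstant polynomial integral of the billiard in $K$. By (B), $K$ is an ellipse. ∎

This completes the proof of Theorem 2. By Theorem 1(b), each potential $V_\varepsilon$ has only finitely many simple energies at which the scattering map is integrable in any given degree. In degree $m$, the energy $1/2$ is one of them.
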